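\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Fq{\mathbb{F}_q}
\def\Fqn{\mathbb{F}_{q^n}}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Tr{\operatorname{Tr}}
\def\cS{\mathcal{S}}

\title{A classification of commutative semifields of prime dimension over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nonsingular tensors in $\Fq^n\otimes S^2\Fq^n$ for every prime $n$ and every $q>2n^4$. As a result, every commutative semifield of dimension $n$ over such a field is isotopic to a field or to one of Albert's twisted fields. Thus Kaplansky's conjecture and its extension to prime dimensions, recently disproved for general division algebras, hold for commutative ones. The proof determines, in every dimension and characteristic, the spaces of symmetric matrices whose determinantal hypersurface is a simplex.

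\medskip
\noindent\textbf{Keywords:} Semifields, Tensors, Veronese Variety, Planar Functions, Finite Fields.
\end{abstract}

\section{Introduction}

A partially symmetric tensor in $\Fq^n\otimes S^2\Fq^n$ can be read as a commutative multiplication on $\Fq^n$, or as a linear family of symmetric $n\times n$ matrices. The multiplication is free of zero divisors precisely when the family is an $n$-dimensional space whose nonzero members are all invertible. The tensor is then called {\it nonsingular}. Such tensors describe commutative semifields, symplectic semifield spreads \cite{kantor} and, for $q$ odd, planar Dembowski--Ostrom polynomials \cite{CH}. Their classification is a problem about orbits of subspaces in the space of the quadric Veronese variety, under its natural group $K\cong\PGL(n,q)$.

The question goes back to Dickson \cite{dickson}, who showed in 1906 that two-dimensional semifields are fields and constructed proper commutative examples. Albert's twisted fields \cite{albert} give commutative examples in every odd dimension $n\geq3$ when $q$ is odd. Menichetti \cite{men77} proved that every three-dimensional semifield is isotopic to a field or a generalised twisted field. Kaplansky conjectured the same in dimension five over large fields (see \cite{NZ}), and in 1996 Menichetti \cite{men96} published this statement for all prime dimensions.

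In 2026 Nagy and Zhou \cite{NZ} showed that the statement is false. They found gaps in the proof in \cite{men96}, and constructed counterexamples of order $q^n$ whenever $q\equiv1\pmod 3$, $n\geq5$ and $\gcd(n,6)=1$. This also leaves the commutative case without a proof. Other classifications of commutative semifields treat a fixed small dimension or assume a large middle nucleus. For instance, Lavrauw and Sheekey \cite{LS} handle $n=4$, $q\leq9$ by computer, and Marino and Pepe \cite{MP} handle order $q^6$ with middle nucleus containing $\mathbb{F}_{q^2}$, for large odd $q$. In this paper we settle the commutative case in all prime dimensions, with an explicit bound on $q$.

The approach is taken from the study of planes in the space of the Veronese surface by Alnajjarine and Lavrauw \cite{AL}. They attach to a plane its determinantal cubic, pass to an extension field over which the distinguished points of the cubic are rational, and recover the orbits from the action of the Frobenius map on these points. Here the cubic is replaced by a hypersurface of degree $n$. That this hypersurface splits into hyperplanes, for $n$ prime and $q$ large, is the starting point of \cite{men96}.

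The new step is Theorem \ref{normalform}, which lists all symmetric matrices of linear forms having such a determinant. For $n=3$ the list is contained in Wall's classification of complex nets of conics \cite{wall}. Our proof recovers a matrix from its adjugate, an idea due to Dixon \cite{dixon}; see \cite{beauville,KV} for modern treatments. The gluing by signs which appears in it is modelled on the description of theta characteristics of nodal curves \cite{harris}. None of these results is needed in the proof.

Section \ref{pre} fixes the notation and deals with the factorisation of the determinant. The normal form is obtained in Sections \ref{adjugate} and \ref{simplex}, and the two theorems below are proved in Sections \ref{frobenius} and \ref{orbits}. In Section \ref{comparison} we compare with the non-commutative case, and extend the classification to semifields which are isotopic to their opposite.

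\begin{Theorem}\label{main}
Let $n$ be a prime and let $q>2n^4$. The $n$-dimensional spaces of symmetric $n\times n$ matrices over $\Fq$ whose nonzero members are invertible form exactly $(n+1)/2$ orbits under $K$ if $n$ and $q$ are odd, and a single orbit otherwise. Representatives are given in Table \ref{table}. In particular, every commutative semifield of dimension $n$ over $\Fq$ is isotopic to $\Fqn$ or to a commutative twisted field.
\end{Theorem}

This follows from a characterisation in which neither $n$ nor $q$ is restricted.

\begin{Theorem}\label{split}
Let $n\geq2$, let $q$ be any prime power, and let $U$ be an $n$-dimensional space of symmetric $n\times n$ matrices over $\Fq$ whose nonzero members are invertible. Then $U$ belongs to one of the orbits in Table \ref{table} if and only if its discriminant has a linear factor over $\overline{\mathbb{F}}_q$. The orbits in the table are pairwise distinct.
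\end{Theorem}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Orbit & Product $u*_rv$ on $\Fqn$ & Graph & Conditions\\ \hline
$\Sigma_0$ & $uv$ & $n$ loops & \\[2pt]
$\Sigma_r$ & $uv^{q^r}+u^{q^r}v$ & $d$ cycles of length $n/d$ & $q$ odd, $0<r<n/2$, $n/d$ odd\\ \hline
\end{tabular}
\caption{\label{table}The orbit $\Sigma_r$ is represented by the space $U_r$ of bilinear forms $\Tr(x\,(u*_rv))$, $x\in\Fqn$. Here $d=\gcd(n,r)$, and the graph is defined in Section \ref{simplex}.}
\end{table}

\section{Preliminaries}\label{pre}

We write $k=\overline{\mathbb{F}}_q$, and $\Tr$ for the trace from $\Fqn$ to $\Fq$. The Frobenius map $a\mapsto a^q$ is denoted by $\sigma$. It acts on matrices and polynomials through their coefficients.

\subsection{Semifields and the group action}

A {\it presemifield} of dimension $n$ over $\Fq$ is an $\Fq$-bilinear product $\circ$ on $\Fq^n$ without zero divisors. It is a {\it semifield} if it has an identity. Two presemifields are {\it $\Fq$-isotopic} if
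$$L(u\circ v)=S(u)\circ' S'(v)$$
for some $L,S,S'\in\GL(n,q)$, and {\it strongly} so if we can take $S=S'$. The {\it commutative twisted fields} are the presemifields $*_r$ with $r>0$ in Table \ref{table}.

For a linear form $\lambda$ on $\Fq^n$, let $M(\lambda)$ be the matrix of the bilinear form $\lambda(u\circ v)$. The map $v\mapsto u\circ v$ is onto for $u\neq0$, so $M(\lambda)$ is invertible for $\lambda\neq0$. These matrices are all symmetric if and only if $\circ$ is commutative.

\begin{Definition}
A {\it semifield subspace} is an $n$-dimensional space $U$ of symmetric $n\times n$ matrices over $\Fq$ in which every nonzero matrix is invertible. If $B_1,\dots,B_n$ is a basis of $U$, then the {\it discriminant} of $U$ is the form $\det(X_1B_1+\dots+X_nB_n)$.
\end{Definition}

The group $K$ acts on semifield subspaces by congruence, $U\mapsto S^TUS$. Every semifield subspace has the form $\{M(\lambda)\}$ for a commutative presemifield, and it determines the product up to a linear bijection $L$ of the values. Hence $K$-orbits of semifield subspaces correspond to strong $\Fq$-isotopism classes of commutative presemifields.

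\subsection{Forms without rational zeros}

We use two results on rational points. The first is Chevalley's theorem: a form over $\Fq$ of positive degree less than its number of variables has a nontrivial zero over $\Fq$. The second is the following.

\begin{Theorem}[{\cite[Theorem 5.4]{CM}}]\label{point}
If $q>2e^4$, then every absolutely irreducible polynomial of degree $e$ over $\Fq$ has a zero with coordinates in $\Fq$.
\end{Theorem}

\begin{Lemma}\label{factor}
Let $\delta\in\Fq[X_1,\dots,X_n]$, $n\geq2$, be a form of degree $n$ with no nontrivial zero in $\Fq^n$.
\begin{itemize}
\item[(i)] If $\delta$ has a linear factor over $k$, then $\delta=c\,\ell\,\ell^\sigma\cdots\ell^{\sigma^{n-1}}$, where $c\neq0$ and $\ell$ is a linear form over $\Fqn$. The form $\ell$ maps $\Fq^n$ bijectively onto $\Fqn$, and its $n$ conjugates are linearly independent.
\item[(ii)] If $n$ is prime and $q>2n^4$, then $\delta$ has a linear factor over $k$.
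\end{itemize}
\end{Lemma}

\begin{proof}
By Chevalley's theorem, $\delta$ is irreducible over $\Fq$. So, up to a scalar, it is the product of the $d$ distinct conjugates of an absolutely irreducible form of degree $n/d$ defined over $\mathbb{F}_{q^d}$.

In case (i) we have $d=n$. The form $\ell$ is injective on $\Fq^n$, since $\delta$ has no nontrivial zero. Its coefficients are therefore a basis of $\Fqn$ over $\Fq$, and their Moore matrix is invertible.

In case (ii) we have $d\in\{1,n\}$. If $d=1$, then $\delta(1,X_2,\dots,X_n)$ is absolutely irreducible of degree $n$, and Theorem \ref{point} gives a nontrivial zero of $\delta$. Hence $d=n$.
\end{proof}

\section{The classification}

We first work over $k$, and return to $\Fq$ in Section \ref{frobenius}. In Sections \ref{adjugate} and \ref{simplex}, which apply to any algebraically closed field,
$$M=x_1A_1+\dots+x_nA_n,\qquad n\geq2,$$
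is a symmetric $n\times n$ matrix of linear forms with
$$\Delta:=\det M=c\,x_1x_2\cdots x_n,\qquad c\neq0.$$
Its adjugate $N$ is a symmetric matrix of forms of degree $n-1$, and $MN=NM=\Delta I$. We write $P|_i$ for the result of setting $x_i=0$ in $P$, and $P|_{ij}$ for the result of setting $x_i=x_j=0$. We often use that a monomial of degree $n-1$ omits at least one variable, so that a form $P$ of degree $n-1$ is determined by $P|_1,\dots,P|_n$.

\subsection{The adjugate on the faces of the simplex}\label{adjugate}

\begin{Lemma}\label{rankone}
For each $i$ there are a column vector $v_i$ and a squarefree monomial $m_i$, both free of $x_i$, such that
$$M|_i\,v_i=0\qquad\text{and}\qquad N|_i=m_i\,v_iv_i^T.$$
The entries of $v_i$ are forms of one degree $d_i$ and have no common factor.
\end{Lemma}

\begin{proof}
Jacobi's formula gives
\begin{equation}\label{jacobi}
\operatorname{tr}(NA_i)=\frac{\partial\Delta}{\partial x_i}=c\prod_{j\neq i}x_j.
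\end{equation}
Thus $N|_i\neq0$, and the singular matrix $M|_i$ has rank $n-1$ over the field of rational functions in the remaining variables. Let $v_i$ be a nonzero column of $N|_i$, divided by the greatest common divisor of its entries. Then $v_i$ spans the kernel of $M|_i$, and every polynomial vector in this kernel is a polynomial multiple of $v_i$. So $N|_i=v_iu^T$ for a polynomial vector $u$. Since $N$ is symmetric, $u$ is proportional to $v_i$, and hence $u=m_iv_i$ for a polynomial $m_i$.

Now \eqref{jacobi} reads $m_i\,v_i^TA_iv_i=c\prod_{j\neq i}x_j$. Therefore $m_i$ is a scalar multiple of a squarefree monomial. The scalar is a square and can be absorbed into $v_i$.
\end{proof}

The next lemma compares two faces along their intersection.

\begin{Lemma}\label{sign}
For $i\neq j$, exactly one of the following holds:
\begin{itemize}
\item[(a)] $m_i|_{ij}=m_j|_{ij}=0$;
\item[(b)] $m_i=m_j$, and $v_i|_{ij}=\varepsilon_{ij}\,v_j|_{ij}$ for some $\varepsilon_{ij}\in\{1,-1\}$.
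\end{itemize}
\end{Lemma}

\begin{proof}
The entries of $v_i$ are not all divisible by $x_j$, so $v_i|_{ij}\neq0$. Similarly $v_j|_{ij}\neq0$. Computing $N|_{ij}$ in two ways gives
\begin{equation}\label{twoways}
(m_i\,v_iv_i^T)|_{ij}=(m_j\,v_jv_j^T)|_{ij}.
\end{equation}
If both sides vanish, then (a) holds. Otherwise neither $m_i$ nor $m_j$ involves $x_i$ or $x_j$. In this case \eqref{twoways} shows that $v_i|_{ij}=g\,v_j|_{ij}$ for a rational function $g$ with $g^2m_i=m_j$. A quotient of two squarefree monomials is a square only if they are equal. Hence $m_i=m_j$ and $g^2=1$, which is (b).

Finally, if $m_i=m_j$, then this monomial is free of $x_i$ and $x_j$, so (a) and (b) exclude each other.
\end{proof}

We write $i\sim j$ in case (b).

\begin{Definition}
Let $\cS$ be the $k$-vector space of tuples $(s_1,\dots,s_n)$, where $s_i$ is a form of degree $d_i$ free of $x_i$ (possibly zero), such that
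\begin{equation}\label{glue}
s_i|_{ij}=\varepsilon_{ij}\,s_j|_{ij}\qquad\text{whenever } i\sim j.
\end{equation}
\end{Definition}

\begin{Lemma}\label{iso}
The map $\varphi\mapsto(v_1^T\varphi,\dots,v_n^T\varphi)$ is an isomorphism from $k^n$ onto $\cS$.
\end{Lemma}

\begin{proof}
The image lies in $\cS$ by Lemma \ref{sign}. If $v_i^T\varphi=0$ for all $i$, then $(N\varphi)|_i=0$ for all $i$. Hence $N\varphi=0$, and $\varphi=0$ because $\det N\neq0$.

For surjectivity, let $(s_1,\dots,s_n)\in\cS$ and put $b_i=m_is_iv_i$. This is a vector of forms of degree $n-1$ free of $x_i$. We have $b_i|_{ij}=b_j|_{ij}$ for all $i\neq j$: in case (a) both sides vanish, and in case (b) the two signs cancel.

Define a vector $b$ of forms of degree $n-1$ as follows. Given a monomial of degree $n-1$, choose a variable $x_i$ which it omits, and give it the coefficient vector that it has in $b_i$. By the previous paragraph the choice of $i$ is irrelevant. So $b|_i=b_i$ for all $i$.

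It follows that $(Mb)|_i=m_is_i\,M|_i\,v_i=0$ for all $i$. The entries of $Mb$ are thus forms of degree $n$ divisible by $x_1\cdots x_n$, and $Mb=\Delta\varphi$ for some $\varphi\in k^n$. Multiplying by $N$ gives $b=N\varphi$. Setting $x_i=0$ gives $m_is_iv_i=m_i(v_i^T\varphi)v_i$, that is, $s_i=v_i^T\varphi$.
\end{proof}

\subsection{Subspaces whose determinantal hypersurface is a simplex}\label{simplex}

For $\mu\in\mathbb{Q}^n$ we write $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$. The standard basis of $\mathbb{Q}^n$ is $e_1,\dots,e_n$, and $\mathbf{1}=e_1+\dots+e_n$.

\begin{Lemma}\label{weights}
There are a matrix $M'$ congruent to $M$ over $k$, and vectors $w_1,\dots,w_n\in\mathbb{Q}^n$, such that each entry $M'_{ab}$ is a scalar multiple of $x^{w_a+w_b}$.
\end{Lemma}

\begin{proof}
Give the monomial $x^\mu$ in the $i$-th component of a tuple the {\it weight} $\nu\in\mathbb{Z}^n$ defined by $x^\nu=m_ix^{2\mu}$. The conditions \eqref{glue} form a system of linear equations on coefficients. Each equation says that one and the same monomial has equal coefficients, up to sign, in two components $s_i$ and $s_j$ with $m_i=m_j$. So each equation involves a single weight, and $\cS$ has a basis of tuples each of which involves a single weight.

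Let $\varphi_1,\dots,\varphi_n$ be the corresponding basis of $k^n$ under Lemma \ref{iso}, and let $\nu_1,\dots,\nu_n$ be the weights. For all $a,b,i$, the form
$$(\varphi_a^TN\varphi_b)|_i=m_i\,(v_i^T\varphi_a)(v_i^T\varphi_b)$$
is a scalar multiple, possibly zero, of $x^{(\nu_a+\nu_b)/2}$. This exponent does not depend on $i$. Since every monomial of degree $n-1$ survives in some restriction, we obtain
$$\varphi_a^TN\varphi_b=\gamma_{ab}\,x^{(\nu_a+\nu_b)/2},\qquad\gamma_{ab}\in k.$$

Let $S$ be the matrix with columns $\varphi_a$, let $\Gamma=(\gamma_{ab})$, and let $D$ be the diagonal matrix with entries $x^{\nu_a/2}$. Over the field $k(x_1^{1/2},\dots,x_n^{1/2})$ we have $S^TNS=D\Gamma D$. In particular $\Gamma$ is invertible, and
$$M':=S^{-1}M(S^{-1})^T=\Delta\,(S^TNS)^{-1}=c\,x^{\mathbf{1}}\,D^{-1}\Gamma^{-1}D^{-1}.$$
The lemma follows with $w_a=(\mathbf{1}-\nu_a)/2$.
\end{proof}

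\begin{Theorem}\label{normalform}
After a congruence over $k$, each $A_i$ has nonzero entries in exactly the positions $(a,b)$ and $(b,a)$, for one pair $\{a,b\}$ depending on $i$, where $a=b$ is allowed. These $n$ pairs are the edges of a graph $G$ on $\{1,\dots,n\}$ whose components are loops and cycles of odd length at least $3$. In characteristic $2$ all components are loops.
\end{Theorem}

\begin{proof}
Replace $M$ by the matrix of Lemma \ref{weights}. Its entries are linear forms, so a nonzero entry $M_{ab}$ is a multiple of a single variable $x_i$, and then $w_a+w_b=e_i$. Every variable occurs in $M$, because it occurs in $\det M$. Hence $w_1,\dots,w_n$ span $\mathbb{Q}^n$, and so they form a basis. The pair $\{a,b\}$ with $w_a+w_b=e_i$ is therefore determined by $i$. This proves the first statement.

The monomial $x_1\cdots x_n$ occurs in $\det M$. So there is a permutation $\pi$ for which the pairs $\{a,\pi(a)\}$, $1\leq a\leq n$, run through the edges of $G$ once each. Such a permutation has no cycle of length $2$, and its cycles are the components of $G$. A cycle of even length is impossible, as the alternating sum of the vectors $w_a+w_b$ over its edges would be a linear relation among the $e_i$.

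Finally, consider the block of $M$ belonging to an odd cycle of length at least $3$. Only the two rotations of the cycle contribute to its determinant, and both are even permutations. Hence this determinant is twice the product of the entries on the edges. In characteristic $2$ it vanishes.
\end{proof}

\begin{Remark}
For $n=3$ the two possibilities, after rescaling the variables, are
$$\begin{bmatrix}x&\cdot&\cdot\\ \cdot&y&\cdot\\ \cdot&\cdot&z\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\cdot&x&y\\ x&\cdot&z\\ y&z&\cdot\end{bmatrix}.$$
The first is the plane spanned by three points of the Veronese surface in general position, the second orbit in \cite{AL}. In characteristic $2$ the second matrix describes the nucleus plane, on which the determinant vanishes identically.
\end{Remark}

\subsection{The action of the Frobenius map}\label{frobenius}

Let $U$ be a semifield subspace whose discriminant has a linear factor over $k$. By Lemma \ref{factor}(i), we may use the linear factors $x_i=\ell^{\sigma^i}$, $i\in\mathbb{Z}/n\mathbb{Z}$, as coordinates, and write
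$$X_1B_1+\dots+X_nB_n=\sum_i x_iA_i.$$
The matrices $A_i$ are defined over $\Fqn$. The left side is fixed by $\sigma$, so $A_{i+1}=A_i^\sigma$. Evaluating at the points of $\Fq^n$ gives
\begin{equation}\label{traceform}
U=\{\Tr(xA_0):x\in\Fqn\},
\end{equation}
where the trace is applied to each entry.

\begin{Lemma}\label{descent}
The subspace $U$ belongs to one of the orbits in Table \ref{table}.
\end{Lemma}

\begin{proof}
View the $A_i$ as bilinear forms on $k^n$. By Theorem \ref{normalform}, there is a basis $y_1,\dots,y_n$ of linear forms, indexed by the vertices of $G$, such that each $A_i$ is a nonzero multiple of $y_a\otimes y_a$ or of $y_a\otimes y_b+y_b\otimes y_a$, according to its edge. The $A_i$ are conjugate, so they all have the same rank. There are two cases.

\medskip
\noindent\fbox{$(i)$ Rank $1$.} All edges are loops, and $A_i$ determines the line $\langle y_a\rangle$ spanned by its rows. Thus $\sigma$ permutes the $n$ lines $\langle y_a\rangle$ transitively.

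\medskip
\noindent\fbox{$(ii)$ Rank $2$.} Now $q$ is odd and $G$ is a union of odd cycles. The lines $\langle y_a\rangle$ are the linear factors of the quadratic forms $A_i(u,u)$. So $\sigma$ permutes them, and induces an automorphism of $G$ which is transitive on edges. If the ends of one edge lay in different $\sigma$-orbits, then every edge would join these two orbits. This is impossible, since $G$ is not bipartite. Every vertex lies on an edge, so $\sigma$ is again transitive on the $n$ lines.

\medskip
In both cases, let $y$ be the linear form at one end of the edge of $A_0$, scaled so that one of its coefficients is $1$. Then $\sigma^n$ fixes $y$, so $y$ is defined over $\Fqn$. Its $n$ conjugates form a basis. A zero of $y$ in $\Fq^n$ is a zero of all its conjugates, so $y$ maps $\Fq^n$ bijectively onto $\Fqn$.

In case $(i)$ we have $A_0=\alpha\,y\otimes y$ with $\alpha\in\Fqn^*$. In case $(ii)$ the other end of the edge is $\langle y^{\sigma^r}\rangle$ for some $0<r<n$, and
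$$A_0=\alpha\,(y\otimes y^{\sigma^r}+y^{\sigma^r}\otimes y),\qquad\alpha\in\Fqn^*.$$
The cycles of $G$ then have length $n/\gcd(n,r)$, so this number is odd and $r\neq n/2$. Interchanging the ends of the edge replaces $r$ by $n-r$, so we may assume $r<n/2$.

Identify $\Fq^n$ with $\Fqn$ by means of $y$, and absorb $\alpha$ into $x$ in \eqref{traceform}. Then $U=U_0$ in case $(i)$, and $U=U_r$ in case $(ii)$.
\end{proof}

\subsection{The orbits and their invariants}\label{orbits}

\begin{Lemma}\label{distinct}
Each $U_r$ in Table \ref{table} is a semifield subspace whose discriminant is a product of linear forms over $k$. The orbits $\Sigma_r$ are pairwise distinct, and the stabiliser of $U_r$ in $K$ has order $n(q^n-1)/(q-1)$.
\end{Lemma}

\begin{proof}
The maps $y_a:u\mapsto u^{q^a}$, $a\in\mathbb{Z}/n\mathbb{Z}$, extend to a basis of the linear forms on $\Fqn\otimes_{\Fq}k$. The form $\Tr(x\,(u*_rv))$ equals $\sum_i x^{q^i}A_i$, where $A_i=y_i\otimes y_i$ if $r=0$, and $A_i=y_i\otimes y_{i+r}+y_{i+r}\otimes y_i$ otherwise. The graph is the one given in Table \ref{table}. By the last paragraph of the proof of Theorem \ref{normalform}, the determinant is a nonzero constant times $\prod_i x^{q^i}$. This proves the first statement.

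The points $\langle A_i\rangle$ are the vertices of the simplex defined by the discriminant, so they depend only on $U_r$. As in the proof of Lemma \ref{descent}, they determine the lines $\langle y_a\rangle$ and the graph on these lines. The neighbours of a vertex are its images under $\sigma^r$ and $\sigma^{-r}$. Since elements of $\GL(n,q)$ commute with $\sigma$, the set $\{r,-r\}$ modulo $n$ is a $K$-invariant. Hence the orbits are distinct.

An element of $\GL(n,q)$ stabilising $U_r$ permutes the lines $\langle y_a\rangle$, so it has the form $u\mapsto\beta u^{q^a}$ with $\beta\in\Fqn^*$. Conversely, all $n(q^n-1)$ such maps stabilise $U_r$. Factoring out the scalars gives the stated order.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{split}]
Theorem \ref{split} is the combination of Lemmas \ref{descent} and \ref{distinct}. If $n$ is prime and $q>2n^4$, then Lemma \ref{factor}(ii) shows that it applies to every semifield subspace. The conditions in Table \ref{table} allow exactly the values $0\leq r\leq(n-1)/2$ when $n$ and $q$ are odd, and only $r=0$ otherwise. This gives Theorem \ref{main}.
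\end{proof}

Recall that a polynomial $f$ over a finite field is {\it planar} if $u\mapsto f(u+v)-f(u)$ is a bijection for every $v\neq0$.

\begin{Corollary}\label{planar}
Let $n$ and $p$ be primes with $p>2n^4$, and let $f=\sum a_{ij}X^{p^i+p^j}$ be planar over $\mathbb{F}_{p^n}$. Then there are additive permutations $L_1,L_2$ of $\mathbb{F}_{p^n}$ and an integer $0\leq r<n/2$ such that
$$f(u)=L_1\big(L_2(u)^{p^r+1}\big)\qquad\text{for all } u\in\mathbb{F}_{p^n}.$$
\end{Corollary}

\begin{proof}
The product $u\circ v=f(u+v)-f(u)-f(v)$ is a commutative presemifield over $\mathbb{F}_p$, and $2f(u)=u\circ u$. By Theorem \ref{main}, it is strongly isotopic to some $*_r$, and $u*_ru$ is a nonzero multiple of $u^{p^r+1}$ by an element of $\mathbb{F}_p$.
\end{proof}

\begin{Remark}
Some lower bound on $q$ is necessary in Theorem \ref{main}, since for every odd $n\geq5$ there are commutative semifields of order $3^n$ which are isotopic neither to a field nor to a twisted field \cite{CH}. We do not claim that $2n^4$ is optimal. The hypothesis on $n$ cannot simply be dropped either: for $q$ odd, Dickson's commutative semifields \cite{dickson} give other examples in every even dimension $n\geq4$.
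\end{Remark}

\section{Comparison with the non-commutative case}\label{comparison}

Lemma \ref{factor} does not involve symmetry, so it applies to $\det M(\lambda)$ for any presemifield. What changes is Lemma \ref{sign}. Without symmetry, the adjugate on a face has the form $m_iv_iu_i^T$ with two different vectors. Comparing two faces then determines only the product of the gluing functions for the $v_i$ and for the $u_i$, and neither function has to be a sign. The examples in \cite{NZ} show that the conclusion of Theorem \ref{main} does fail in this generality.

It survives, however, for presemifields which are $\Fq$-isotopic to their {\it opposite}, the presemifield with product $(u,v)\mapsto v\circ u$.

\begin{Theorem}\label{selfdual}
Let $n$ be an odd prime and let $q>2n^4$. A presemifield of dimension $n$ over $\Fq$ which is $\Fq$-isotopic to its opposite is isotopic to $\Fqn$ or to a commutative twisted field.
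\end{Theorem}

\begin{proof}
By hypothesis, there are invertible $A,B,C$ over $\Fq$ such that
\begin{equation}\label{anti}
M(\lambda)^T=A\,M(C\lambda)\,B\qquad\text{for all }\lambda.
\end{equation}
Taking determinants shows that $C$ permutes the linear factors of $\det M$ given by Lemma \ref{factor}, up to scalars. In the coordinate $x=\ell(\lambda)\in\Fqn$, it therefore has the form $x\mapsto\beta x^{q^a}$. Modulo $\Fq^*$, these maps form a group of odd order $h=n(q^n-1)/(q-1)$, so $C^h$ is a scalar. Applying \eqref{anti} $h$ times, and changing $A$ and $B$ accordingly, we may assume that $C=I$.

Put $P(\lambda)=AM(\lambda)$ and $E=BA^T$. Then $P^T=PE$, and transposing gives $P=E^TPE$. With $F=(E^T)^{-1}$ this becomes $PE=FP$, so $Pg(E)=g(F)P$ for every $g\in\Fq[X]$.

Suppose that $g(E)u=0$ for some $u\neq0$. The vectors $P(\lambda)u$ fill $\Fq^n$, and $g(F)$ annihilates all of them. Hence $g(F)=0$, and so $g(E)=0$. It follows that $\Fq[E]$ is a field. Its degree over $\Fq$ divides $n$, so it is $1$ or $n$.

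If the degree is $n$, fix $\lambda_0\neq0$. Every $P(\lambda_0)^{-1}P(\lambda)$ commutes with $E$, and hence lies in $\Fq[E]$. Thus $\{P(\lambda)\}=P(\lambda_0)\Fq[E]$, and the presemifield is isotopic to $\Fqn$.

If the degree is $1$, then $E$ is a scalar with $E^2=I$, so $P^T=\pm P$. For $q$ odd, a skew-symmetric matrix of odd order is singular. Hence $P$ is symmetric for every $q$. The presemifield is then $\Fq$-isotopic to a commutative one, and Theorem \ref{main} applies.
\end{proof}

The dual of a semifield plane is coordinatised by the opposite semifield, and two semifield planes are isomorphic exactly when their semifields are isotopic \cite{albert60}. Isotopisms are always linear over the prime field, which gives the following.

\begin{Corollary}
Let $n$ be an odd prime and let $p>2n^4$ be a prime. Every self-dual semifield plane of order $p^n$ is Desarguesian or is coordinatised by a commutative twisted field.
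\end{Corollary}

\section{Conclusion}

We have classified the commutative semifields of prime dimension $n$ over $\Fq$ for $q>2n^4$, together with the corresponding subspaces in the space of the Veronese variety and the corresponding planar polynomials. In arbitrary dimension and over an arbitrary finite field, fields and commutative twisted fields are characterised by the presence of a hyperplane in the determinantal hypersurface.

Three cases lie outside these results: small fields, semifields which are not isotopic to their opposite, and composite dimensions. In the last case, for $q>2n^4$, the discriminant of any further commutative example is the norm of an absolutely irreducible form whose degree is a divisor of $n$ other than $1$ and $n$. A normal form for symmetric matrices with such a determinant would be the natural next step.

\end{document}
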